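\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,url}

\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\cat}{{}^\frown}
\newcommand{\sT}{\mathsf{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\title{Forcing types of Borel quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hru\v{s}\'ak asked whether there are infinitely, or uncountably, many analytic (P-)ideals $\mc I$ such that the quotients $\mc P(\om)/\mc I$ are pairwise inequivalent as forcing notions. We give a positive answer in ZFC using only generalised density ideals.

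More precisely, (1) we construct continuum many tall generalised density ideals whose quotients are proper and ${}^\om\om$-bounding, add no random reals, and add no generic filters for each other; (2) we reduce equality of analytic sets, and hence every analytic equivalence relation, to forcing equivalence of generalised density quotients; (3) we show, without large cardinals, that a Borel quotient which adds no reals is equivalent to a $\sigma$-closed forcing notion.
\end{abstract}

\maketitle

\section{Motivation}\label{mot}

\subsection*{Quotients as forcing notions}
Our ideals live on countably infinite sets, contain the finite sets, and do not contain the underlying set. An ideal $\mc I$ is \emph{tall} if every infinite set has an infinite subset in $\mc I$, and it is a \emph{P-ideal} if for each countable subfamily of $\mc I$, some element of $\mc I$ almost contains all its members. We write $\PP(\mc I)$ for the family of $\mc I$-positive sets, preordered by $A\leq B$ iff $A\setminus B\in\mc I$, and $\BB(\mc I)$ for its Boolean completion. Two forcing notions are \emph{equivalent} if their completions are isomorphic. A \emph{factor} of a Boolean algebra $\BB$ is a relative algebra $\BB\rest b$.

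Farah \cite{Fa02} asked how many Boolean algebras of the form $\mc P(\om)/\mc I$, $\mc I$ definable, can be told apart in ZFC. Under CH all $F_\sigma$ ideals give the same algebra (see \cite{JK}). On the other hand, Oliver \cite{Ol} found continuum many analytic P-ideals with pairwise nonisomorphic quotients, and the complexity of this isomorphism relation was studied further in \cite{GO}.

\subsection*{Counting the completions}
Nonisomorphic quotients may well be the same forcing notion, and Oliver's theorem does not count the completions. Hru\v{s}\'ak therefore asked in \cite{Hr} whether there are infinitely (uncountably) many analytic (P-)ideals whose quotients are not forcing equivalent.

Let us recall what is known. Farah \cite{Fa06} showed that the density zero quotient is equivalent to $\mc P(\om)/\Fin$ followed by a measure algebra. Stepr\=ans \cite{St} produced continuum many pairwise inequivalent quotients by \emph{coanalytic} ideals. Hru\v{s}\'ak and Zapletal \cite{HZ} represented many proper real forcing notions, followed by an $\om$-distributive tail, as quotients by trace ideals. They proposed Mathias--Prikry forcings of $F_\sigma$ P-ideals as a source of many Borel examples, but for tall summable ideals these forcings turned out to add generics for each other (see \cite{CGH}). One could also apply the trace construction to the $\aleph_1$ many Maharam algebras of \cite{PV}. We are not aware that this has been carried out, and our examples need no Maharam algebras.

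We work with generalised density ideals (see Section \ref{prel}). These are $F_{\sigma\delta}$ P-ideals, so they lie just above the $F_\sigma$ ideals, for which no ZFC answer is possible.

\begin{thm}\label{A}
There are tall generalised density ideals $\mc I_x$ $(x\in{}^\om2)$ such that
\begin{itemize}
\item[(1)] each $\PP(\mc I_x)$ is proper and ${}^\om\om$-bounding, and adds new reals but no random reals;
\item[(2)] if $x\ne y$, then $\PP(\mc I_x)$ forces that there is no $V$-generic filter on $\PP(\mc I_y)^V$.
\end{itemize}
\end{thm}

In fact, the forcing types are as hard to classify as analytic sets. If $\sT$ is a nonempty tree on $2\times\om$, then $p[\sT]\subseteq{}^\om2$ denotes the projection of its set of branches.

\begin{thm}\label{B}
There is a Borel assignment $\sT\mapsto\mc J_\sT$ of tall generalised density ideals to nonempty trees on $2\times\om$ such that
\begin{align*}
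p[\sT]\subseteq p[\sT']\;&\Longleftrightarrow\;\BB(\mc J_\sT)\text{ is isomorphic to a factor of }\BB(\mc J_{\sT'}),\\
p[\sT]= p[\sT']\;&\Longleftrightarrow\;\BB(\mc J_\sT)\cong\BB(\mc J_{\sT'}).
\end{align*}
\end{thm}

Campero-Arena, Guzm\'an, Hru\v{s}\'ak, and Meza-Alc\'antara \cite[Thm. 2.9]{CGHM} proved under a large cardinal hypothesis that a Borel quotient adds no reals iff it has a dense $\sigma$-closed subset. We show that the corresponding statement about forcing types is a theorem of ZFC. Consequently, under CH all Borel quotients adding no reals are equivalent, so the new reals in Theorem \ref{A} are unavoidable.

\subsection*{The role of pathology}
The difficulty in Theorem \ref{A} is properness. To separate forcing notions, we would like to use slaloms on interleaved scales, in the manner of Goldstern and Shelah \cite{GS}. This calls for submeasures which hardly change when a set is replaced by the largest piece of a finite partition, such as the logarithmic submeasures of Louveau and Veli\v{c}kovi\'c \cite{LV}. However, if this happens asymptotically for all sets, then the quotient collapses the continuum (see Proposition \ref{collapse}).

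We avoid the collapse by combining logarithms with pathological submeasures (see \cite{HC}) along a tree. The mechanism is the one Davies and Rogers \cite{DR} used to obtain a Hausdorff measure taking only the values $0$ and $\infty$. Here the zero--infinity law yields a Fatou property of the quotient, which makes fusion possible, much as in forcing with capacities (see \cite{Za}).

\smallskip
The paper is organised as follows: Section \ref{prel} recalls generalised density ideals and identifies a class of collapsing quotients. Section \ref{sub} constructs our submeasures, and Section \ref{fat} proves the Fatou property and properness. In Section \ref{loc} we compute which slaloms capture the new reals and deduce Theorem \ref{A}. Theorem \ref{B} is proved in Section \ref{code}. Section \ref{noreal} deals with quotients adding no reals, and Section \ref{que} contains some open problems.

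\section{Generalised density ideals}\label{prel}

A \emph{submeasure} is a monotone, subadditive set function vanishing at $\emptyset$. Let $(\Omega_j)_{j\in\om}$ be pairwise disjoint finite sets, let $\varphi_j:\mc P(\Omega_j)\to[0,1]$ be submeasures with $\inf_j\varphi_j(\Omega_j)>0$, and let $\Omega=\bigcup_j\Omega_j$. For $A\subseteq\Omega$ put
\[A_j=A\cap\Omega_j\quad\text{and}\quad\|A\|=\limsup_{j\to\infty}\varphi_j(A_j).\]
The associated \emph{generalised density ideal} is $\{A\subseteq\Omega:\|A\|=0\}$. It is an $F_{\sigma\delta}$ P-ideal, and it is tall iff $\max\{\varphi_j(\{x\}):x\in\Omega_j\}\to0$. We call the $\Omega_j$ \emph{blocks}, and regard the sequence of finite submeasures as a code of the ideal. Of course, the blocks may be indexed by any countably infinite set.

\begin{fact}\label{basic}$ $
\begin{itemize}
\item[(1)] If $A^0\supseteq A^1\supseteq\cdots$ and $\|A^n\|>r>0$ for every $n$, then there is an $A\subseteq A^0$ such that $\|A\|\geq r$ and every $A\setminus A^n$ is finite.
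\item[(2)] If $\varphi$ is a submeasure on a finite set $F$, all singletons have submeasure at most $\eta$, and $0<v\leq\varphi(F)$, then $v\leq\varphi(F')\leq v+\eta$ for some $F'\subseteq F$.
\end{itemize}
\end{fact}
\begin{proof}
(1): Pick $j_0<j_1<\cdots$ with $\varphi_{j_n}(A^n_{j_n})>r$, and let $A=\bigcup_nA^n_{j_n}$. (2): Take a minimal $F'$ with $\varphi(F')\geq v$.
\end{proof}

We say that $(\varphi_j)$ is \emph{asymptotically maxitive} if
\[\max_{F,F'\subseteq\Omega_j}\Big(\varphi_j(F\cup F')-\max\big\{\varphi_j(F),\varphi_j(F')\big\}\Big)\xrightarrow{j\to\infty}0.\]
It follows from \cite{HZ} that in the tall case the quotient then collapses $\aleph_1$. In Section \ref{code} we will need to know the forcing exactly.

We use the following standard facts. Forcing with $\mc P(\om)/\Fin$ adds no sequences of ground model objects of length $<\mf h$, and it collapses $\mf c$ to $\mf h$ (see \cite{BPS}). Also, $\om_1\leq\mf h\leq\mf b$. Finally, a forcing notion of size $\mf c$ which forces $\mf c^V$ to be countable is equivalent to $\Coll(\om,\mf c)$ (see \cite[Lem. 26.7]{Je}).

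\begin{prop}\label{collapse}
If $\mc I$ is a tall generalised density ideal given by an asymptotically maxitive sequence, then $\PP(\mc I)$ is equivalent to $\Coll(\om,\mf c)$.
\end{prop}
\begin{proof}
The map $Y\mapsto\Omega_Y=\bigcup_{j\in Y}\Omega_j$ is a complete embedding of $\mc P(\om)/\Fin$ into the quotient: given a positive $A$, any infinite $Y$ with $\inf_{j\in Y}\varphi_j(A_j)>0$ is a reduction of $A$. So a $\PP(\mc I)$-generic filter $G$ induces a $\mc P(\om)/\Fin$-generic ultrafilter $U$.

We work in $V[U]$, with $\mf h=\mf h^V$. There are no new reals, and by genericity any fewer than $\mf h$ elements of $U$ have a pseudointersection in $U$. Put $\|A\|_U=\lim_U\varphi_j(A_j)$. Then the remainder forcing is $Q=\{A\subseteq\Omega:\|A\|_U>0\}$, and $G$ is $Q$-generic over $V[U]$. Moreover, $|Q|\leq\mf h$ and $\|A\cup B\|_U=\max\{\|A\|_U,\|B\|_U\}$.

\begin{claim}
Assume that $\|A\|_U>\eps$, that $\mc C\subseteq Q$ is an antichain of size $<\mf h$, and that $\|C\|_U<\eps$ for every $C\in\mc C$. Then there is a $B\subseteq A$ such that $0<\|B\|_U<\eps$ and $\|B\cap C\|_U=0$ for every $C\in\mc C$.
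\end{claim}
\begin{proof}[Proof of the Claim]
Intersecting with $A$ and discarding the $U$-null sets, we may assume that $\mc C\subseteq\mc P(A)$. Note that $\mc C\in V$.

There are a $\delta>0$ and sets $B^i\subseteq A$ $(i\in\om)$ with $\|B^i\|_U>\delta$ such that each $C\in\mc C$ satisfies $\|B^i\cap C\|_U=0$ for almost all $i$. Indeed, if $\mc C$ is countable, let $B^i$ be $A$ minus the first $i$ elements of $\mc C$; then $\|B^i\|_U>\eps$ by maxitivity. If $\mc C$ is uncountable, choose distinct $B^i\in\mc C$ whose norms are bounded away from $0$.

Fix a $Y\in U$ such that for each $i$ we have $\varphi_j(B^i_j)>\delta$ for almost all $j\in Y$, and such that $\lim_{j\in Y}\varphi_j(B^i_j\cap C_j)=0$ whenever $C\in\mc C$ and $\|B^i\cap C\|_U=0$. Applying $|\mc C|<\mf b$ in $V$, we find a strictly increasing $f\in{}^\om\om$ with the following properties:
\begin{itemize}
\item[(i)] for all $i$ and all $j\in Y\setminus f(i)$, $\varphi_j(B^i_j)>\delta$;
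\item[(ii)] for each $C\in\mc C$, almost all $i$, and all $j\in Y\setminus f(i)$, $\varphi_j(B^i_j\cap C_j)<2^{-i}$.
\end{itemize}
Let $B_j=B^i_j$ if $j\in Y\cap[f(i),f(i+1))$, and let $B_j=\emptyset$ for all other $j$. Then $\|B\|_U\geq\delta$ and $\|B\cap C\|_U=0$ for $C\in\mc C$. By tallness and Fact \ref{basic} (2), we can shrink $B$ so that $\|B\|_U=\min\{\delta,\eps/2\}$.
\end{proof}

For each $m\geq1$, list in order type $\mf h$ all pairs $(A,\alpha)$ with $\|A\|_U>1/m$ and $\alpha<\mf h$. Using the Claim recursively, build an antichain $\mc C_m$ which contains, for each such pair, a subset of $A$ labelled by $\alpha$. For each $\alpha$, the conditions which have label $\alpha$ in some $\mc C_m$ are dense in $Q$. As $G$ contains at most one element of each $\mc C_m$, the ordinal $\mf h$ is countable in $V[G]$, and hence so is $\mf c^V$.
\end{proof}

\section{The submeasures}\label{sub}

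\subsection*{One level}
All logarithms denoted by $\log$ are to base $2$. We define integers $P_n,N_n$ and finite sets $X_n$ by recursion. Let $P_n=\prod_{l<n}|X_l|$, so that $P_0=1$. Choose $N_n\geq\max\{3,2^{n^2}\}$ so large that
\begin{equation}\label{delta}
\delta_n:=\frac{\log(P_n+N_n)}{N_n}+P_n2^{-N_n}\quad\text{satisfies}\quad P_n\delta_n\leq2^{-n}.
\end{equation}
Let $X_n$ be the set of nonzero vectors in a vector space of dimension $2^{N_n}-1$ over the two-element field.

For $S\subseteq X_n$, let $\tau(S)$ be the least number of linear functionals which have no common zero in $S$. Then $\tau$ is a submeasure, $\tau(S)\leq|S|$, and $\tau(X_n)=2^{N_n}-1$. Therefore
\[\nu_n(S)=\frac{\log(1+\tau(S))}{N_n}\]
is a submeasure with $\nu_n(X_n)=1$. The next fact expresses its pathology. We write $\sum u$ for the sum of all values of a function $u$.

\begin{fact}\label{hit}
For every $u:X_n\to[0,\infty)$ there is an $S\subseteq X_n$ such that $\tau(S)\leq N_n$ and $\sum_{x\notin S}u(x)\leq2^{-N_n}\sum u$.
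\end{fact}
\begin{proof}
Choose $N_n$ functionals independently and uniformly at random, and let $S$ be the set of points where at least one of them is nonzero. Each $x\in X_n$ lies outside $S$ with probability $2^{-N_n}$. Take expectations.
\end{proof}

For $u:X_n\to[0,\infty)$ define
\[E_n(u)=\min_{S\subseteq X_n}\Big(\nu_n(S)+\sum_{x\notin S}u(x)\Big).\]

\begin{lem}\label{E}$ $
\begin{itemize}
\item[(1)] $E_n$ is monotone and subadditive, $E_n(u)\leq\min\{1,\sum u\}$, and $E_n(1)=1$. In particular, $E_n(u)-E_n(v)\leq\sum(u-v)^+$.
\item[(2)] $E_n(u)\leq\delta_n+2^{-N_n}\sum u$.
\item[(3)] If $1\leq K\leq P_n$, then $E_n(u_1+\dots+u_K)\leq\max_kE_n(u_k)+\delta_n$.
\end{itemize}
\end{lem}
\begin{proof}
(1): For subadditivity, take the union of two optimal sets. For the upper bound, take $S=X_n$ or $S=\emptyset$. If $u\equiv1$, then every $S$ gives a value $\geq1$.

(2): Use the set from Fact \ref{hit}.

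(3): Let $S_k$ be optimal for $u_k$, and let $v=\sum_ku_k\cdot1_{X_n\setminus S_k}$. Then $\sum v\leq\sum_kE_n(u_k)\leq K$. Apply Fact \ref{hit} to $v$ to obtain $S'$, and put $S=S'\cup\bigcup_kS_k$. Outside $S$ the function $u_1+\dots+u_K$ equals $v$, so its sum there is at most $K2^{-N_n}$. Furthermore,
\[1+\tau(S)\leq1+N_n+K\max_k\tau(S_k)\leq(K+N_n)\big(1+\max_k\tau(S_k)\big).\]
Thus $\nu_n(S)\leq\max_k\nu_n(S_k)+\log(P_n+N_n)/N_n$, and $\nu_n(S_k)\leq E_n(u_k)$ for each $k$.
\end{proof}

\subsection*{Finitely many levels}
For a nonempty finite set $s=\{n_0<\dots<n_{k-1}\}\subseteq\om$, let $X_s=\prod_{i<k}X_{n_i}$. The initial segments of elements of $X_s$ will be called \emph{nodes}. For $F\subseteq X_s$ we define a function $H_F$ on the nodes by backward recursion:
\[H_F(t)=\begin{cases}1_F(t)&\text{if }|t|=k,\\ E_{n_i}\big(x\mapsto H_F(t\cat x)\big)&\text{if }|t|=i<k.\end{cases}\]
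Finally, let $\varphi_s(F)=H_F(\emptyset)$.

By Lemma \ref{E} (1), each map $F\mapsto H_F(t)$ is a submeasure which depends only on the elements of $F$ extending $t$, and $\varphi_s(X_s)=1$. The last inequality of Lemma \ref{E} (1), applied level by level, gives
\begin{equation}\label{lip}
\varphi_s(F)\leq\varphi_s(F')+\sum_{|t|=i}\big(H_F(t)-H_{F'}(t)\big)^+,\qquad\varphi_s(F)\leq\sum_{|t|=i}H_F(t)
\end{equation}
for all $F,F'\subseteq X_s$ and $i\leq k$. Taking $i=k-1$, we see that
\begin{equation}\label{atom}
\varphi_s(\{x\})\leq1/N_{\max s}\quad\text{for every }x\in X_s.
\end{equation}

\begin{df}
Let $\vec s=(s_j)_{j\in\om}$ be a sequence of nonempty finite sets converging in $\mc P(\om)$ to an infinite set. Then $\mc Z(\vec s)$ is the generalised density ideal whose blocks $\Omega_j$ are disjoint copies of $X_{s_j}$, with $\varphi_j=\varphi_{s_j}$.
\end{df}

By \eqref{atom}, these ideals are tall.

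\section{The Fatou property}\label{fat}

In this section and the next one, fix a sequence $\vec s$ converging to $a=\{a_0<a_1<\cdots\}$, and let $\PP=\PP(\mc Z(\vec s))$. Put
\[T_i=\prod_{l<i}X_{a_l}\quad\text{and}\quad T=\bigcup_{i\in\om}T_i,\]
and note that $|T_i|\leq P_{a_i}$. Let $i(j)$ be the length of the longest common initial segment of the increasing enumerations of $s_j$ and $a$. Then $i(j)\to\infty$.

If $t\in T$ and $|t|\leq i(j)$, then $t$ is a node of $X_{s_j}$, and for $A\subseteq\Omega$ we write $H^j_A(t)$ for $H_{A_j}(t)$ computed in $X_{s_j}$. For fixed $t$ this is defined for almost all $j$. Let $[t]$ be the set of all extensions of $t$ in the blocks $\Omega_j$ with $|t|\leq i(j)$. For each $i$, the sets $[t]$ $(t\in T_i)$ partition a cofinite subset of $\Omega$.

We begin with the zero--infinity law.

\begin{lem}\label{zeroinf}
If there is an $M<\infty$ such that $\sum_{t\in T_i}\limsup_jH^j_A(t)\leq M$ for every $i$, then $\|A\|=0$.
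\end{lem}
\begin{proof}
Fix $i$ and let $n=a_i$. By \eqref{lip} and Lemma \ref{E} (2), for almost all $j$ we have
\[\varphi_j(A_j)\leq\sum_{t\in T_i}H^j_A(t)\leq P_n\delta_n+2^{-N_n}\sum_{t\in T_{i+1}}H^j_A(t).\]
Hence $\|A\|\leq2^{-n}+2^{-N_n}M$. Now let $i\to\infty$.
\end{proof}

\begin{thm}\label{fatou}
Let $A\in\PP$, and let $\mc D\subseteq\mc P(A)$ be closed under finite unions. Assume that every positive subset of $A$ has a positive subset in $\mc D$. Then $\sup\{\|D\|:D\in\mc D\}=\|A\|$.
\end{thm}
\begin{proof}
For an infinite $Y\subseteq\om$ and $t\in T$ let
\[g_Y(t)=\sup_{D\in\mc D}\;\liminf_{j\in Y}H^j_D(t)\in[0,1].\]
If $Y'\subseteq^*Y$, then $g_{Y'}\geq g_Y$.

First we stabilise this function. Choose an infinite $Y_0$ such that $\lim_{j\in Y_0}\varphi_j(A_j)=\|A\|$, and enumerate $T\times\mathbb Q=\{(t_k,q_k):k\in\om\}$. Let $Y_{k+1}\subseteq Y_k$ be an infinite set with $g_{Y_{k+1}}(t_k)>q_k$ if there is one, and let $Y_{k+1}=Y_k$ otherwise. Let $Y\subseteq Y_0$ be an infinite pseudointersection of the $Y_k$, and put $g=g_Y$. Then $g_{Y'}=g$ for every infinite $Y'\subseteq Y$. Consequently,
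\begin{equation}\label{stab}
\limsup_{j\in Y}H^j_D(t)\leq g(t)\quad\text{for all }D\in\mc D\text{ and }t\in T.
\end{equation}

Next, we claim that $g(t)\geq E_{a_i}(x\mapsto g(t\cat x))$ for $t\in T_i$. Let $\eps>0$. Since $X_{a_i}$ is finite and $\mc D$ is closed under finite unions, there is a single $D\in\mc D$ such that $H^j_D(t\cat x)>g(t\cat x)-\eps$ for all $x\in X_{a_i}$ and almost all $j\in Y$. By Lemma \ref{E} (1),
\[g(t)\geq\liminf_{j\in Y}H^j_D(t)\geq E_{a_i}\big(x\mapsto g(t\cat x)\big)-\eps|X_{a_i}|,\]
and the claim follows.

Hence for each $t\in T_i$ we can fix an $S_t\subseteq X_{a_i}$ such that, with $w_t=\nu_{a_i}(S_t)$,
\[w_t+\sum_{x\notin S_t}g(t\cat x)\leq g(t).\]
Let $R=\{t\in T:\forall\,l<|t|\;\,t(l)\notin S_{t\restriction l}\}$. This is a subtree of $T$, and induction on $i$ gives
\begin{equation}\label{cost}
\sum_{t\in R,\,|t|<i}w_t+\sum_{t\in R\cap T_i}g(t)\leq g(\emptyset).
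\end{equation}
Define $C\subseteq A$ by $C_j=\{x\in A_j:x\rest i(j)\in R\}$ for $j\in Y$, and $C_j=\emptyset$ for $j\notin Y$.

The set $C$ is null. Otherwise it has a positive subset $D\in\mc D$. If $t\in T\setminus R$, then $H^j_D(t)=0$ for almost all $j$. If $t\in R$, then $\limsup_jH^j_D(t)\leq g(t)$, by \eqref{stab} and because $D_j=\emptyset$ for $j\notin Y$. So by \eqref{cost}, Lemma \ref{zeroinf} applies with $M=1$ and gives $\|D\|=0$, a contradiction.

Finally, let $B=A\setminus C$ and $j\in Y$. If $t\in R$ and $|t|=i(j)$, then $H^j_B(t)=0$. If $t\in R$ and $|t|<i(j)$, then
\[H^j_B(t)\leq w_t+\sum_{x\notin S_t}H^j_B(t\cat x),\]
and all nodes $t\cat x$ occurring here belong to $R$. It follows that
\[\varphi_j(B_j)\leq\sum_{t\in R,\,|t|<i(j)}w_t\leq g(\emptyset).\]
As $C$ is null, $\|A\|=\lim_{j\in Y}\varphi_j(A_j)\leq g(\emptyset)\leq\sup_{D\in\mc D}\|D\|$. The reverse inequality is trivial.
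\end{proof}

\begin{cor}\label{finite}
If $O\subseteq\PP$ is open and dense and $\|A\|>r\geq0$, then there is an $A'\subseteq A$ with $\|A'\|>r$ which is a finite union of elements of $O$.
\end{cor}
\begin{proof}
Apply Theorem \ref{fatou} to the finite unions of elements of $O\cap\mc P(A)$.
\end{proof}

\begin{cor}\label{proper}
$\PP$ is proper and ${}^\om\om$-bounding.
\end{cor}
\begin{proof}
Let $M$ be a countable elementary submodel of a large $H(\theta)$ containing $\vec s$, $\PP$, and a condition $A$. Fix a rational $r$ with $0<r<\|A\|$, and list the open dense subsets of $\PP$ lying in $M$ as $O_n$ $(n\in\om)$. By Corollary \ref{finite} and elementarity, there are $A\supseteq A^0\supseteq A^1\supseteq\cdots$ in $M$ such that $\|A^n\|>r$ and $A^n$ is a finite union of elements of $O_n\cap M$.

Fact \ref{basic} (1) gives a common lower bound. Below it, a finite subset of each $O_n\cap M$ is predense. So it is an $(M,\PP)$-generic condition, and for each name $\dot f\in M$ for an element of ${}^\om\om$ and each $k$, it allows only finitely many values of $\dot f(k)$.
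\end{proof}

\section{Localisation}\label{loc}

Let $b\subseteq\om$ be infinite. A \emph{$b$-slalom} is a function $W$ on $b$ such that $W(n)\subseteq X_n$ and $|W(n)|\leq P_n$ for every $n\in b$. Let $\Loc(b)$ be the following statement about an extension of $V$:
\begin{quote}
For every $z\in\prod_{n\in b}X_n$ there is a $b$-slalom $W\in V$ such that $z(n)\in W(n)$ for every $n\in b$.
\end{quote}
Observe that if $\Loc(b)$ fails in an extension of $V$, then it fails in every larger one.

\begin{thm}\label{locthm}
If $a\cap b$ is infinite, then $\Vdash_\PP\neg\Loc(b)$. If $a\cap b$ is finite, then $\Vdash_\PP\Loc(b)$.
\end{thm}
\begin{proof}
Assume first that $a\cap b$ is infinite. For each $i$, the generic filter contains $[t]$ for exactly one $t\in T_i$, and these nodes form a branch of $T$. Let $\dot z$ name an element of $\prod_{n\in b}X_n$ whose value at each $a_i\in b$ is the $i$th entry of this branch. Suppose that $A\in\PP$ forces $\dot z(n)\in W(n)$ for all $n\in b$, where $W\in V$ is a $b$-slalom. If $n=a_i\in b$, then
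\[A\leq C:=\bigcup\big\{[t\cat x]:t\in T_i,\ x\in W(n)\big\}.\]
For $t\in T_i$ and almost all $j$ we have
\[H^j_C(t)\leq\nu_n(W(n))\leq\log(1+P_n)/N_n\leq\delta_n.\]
By \eqref{lip} and \eqref{delta}, $\|A\|\leq\|C\|\leq P_n\delta_n\leq2^{-n}$. This holds for infinitely many $n$, so $A$ is null, a contradiction.

\smallskip
Now assume that $a\cap b$ is finite, and let $\dot z$ be any name for an element of $\prod_{n\in b}X_n$.

\begin{claim}
If $n\in b\setminus a$, $r>0$, and $\|B\|>r+2^{-n-1}$, then there are a $B'\subseteq B$ and a $W\subseteq X_n$ such that $\|B'\|>r$, $|W|\leq P_n$, and $B'\Vdash\dot z(n)\in W$.
\end{claim}
\begin{proof}[Proof of the Claim]
By Corollary \ref{finite}, after shrinking $B$ we may assume that $B=\bigcup_{v\in X_n}B^v$, where each $B^v$ is empty or forces $\dot z(n)=v$. Let $i=|a\cap n|$. Then $|T_i|\leq P_n$. Also $a_i>n$, and so $|X_n|\leq P_{a_i}$.

Let $t\in T_i$ and let $j$ be large. We have $H^j_B(t\cat x)\leq\sum_vH^j_{B^v}(t\cat x)$ for every $x\in X_{a_i}$. Hence Lemma \ref{E} (3) gives a $v(t,j)\in X_n$ such that
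\[H^j_B(t)\leq H^j_{B^{v(t,j)}}(t)+\delta_{a_i}.\]
Choose an infinite $Y$ such that $\lim_{j\in Y}\varphi_j(B_j)=\|B\|$ and, for each $t\in T_i$, the value $v(t,j)=v(t)$ is the same for all $j\in Y$. Put
\[B'=\bigcup_{t\in T_i}\big(B^{v(t)}\cap[t]\big)\quad\text{and}\quad W=\{v(t):t\in T_i\}.\]
By \eqref{lip} and \eqref{delta}, for almost all $j\in Y$,
\[\varphi_j(B_j)\leq\varphi_j(B'_j)+P_{a_i}\delta_{a_i}\leq\varphi_j(B'_j)+2^{-n-1}.\]
Thus $\|B'\|>r$. Clearly $|W|\leq P_n$ and $B'\Vdash\dot z(n)\in W$.
\end{proof}

Given $A\in\PP$, fix $r>0$ and $m$ such that $a\cap b\subseteq m$ and $\|A\|>r+2^{-m}$. By the Claim, there are sets $A=A^m\supseteq A^{m+1}\supseteq\cdots$ with $\|A^n\|>r+2^{-n}$, and sets $W(n)\subseteq X_n$ of size $\leq P_n$, such that $A^{n+1}\Vdash\dot z(n)\in W(n)$ for each $n\in b\setminus m$. Take a common lower bound by Fact \ref{basic} (1), and extend it to decide $\dot z\rest(b\cap m)$. The resulting condition forces $\dot z$ into a ground model $b$-slalom.
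\end{proof}

Fix a bijection $e:{}^{<\om}2\to\om$ which lists shorter sequences first. In particular, $e(\sigma)\geq|\sigma|$. For $\sigma\in{}^{<\om}2$ and $x\in{}^\om2$ let
\[s(\sigma)=\{e(\sigma\rest l):l\leq|\sigma|\}\quad\text{and}\quad a(x)=\{e(x\rest l):l\in\om\}.\]
The sets $a(x)$ are infinite and pairwise almost disjoint. We write $\sigma_j\to x$ if each $x\rest l$ is an initial segment of almost all $\sigma_j$. In this case $s(\sigma_j)$ converges to $a(x)$.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\mc I_x=\mc Z\big((s(x\rest j))_{j\in\om}\big)$. By Corollary \ref{proper}, $\PP(\mc I_x)$ is proper and ${}^\om\om$-bounding. By Theorem \ref{locthm}, it forces $\neg\Loc(a(x))$, so it adds new reals, and it forces $\Loc(a(y))$ for every $y\ne x$ in $V$. Since a $V$-generic filter on $\PP(\mc I_y)$ would refute $\Loc(a(y))$, part (2) follows.

Finally, $P_n\leq2^{N_n}\leq|X_n|/2$ by \eqref{delta} and the choice of $X_n$. So for every $b$-slalom $W$, the set $\prod_{n\in b}W(n)$ is null with respect to the product of the uniform measures on the $X_n$. A random real therefore refutes $\Loc(b)$ for every infinite $b\in V$, and hence $\PP(\mc I_x)$ adds no random reals.
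\end{proof}

\section{Coding analytic sets}\label{code}

We now combine the ideals $\mc Z(\vec s)$ along a tree $\sT$ on $2\times\om$. The second coordinate of $\sT$ will be used to rescale the submeasures. Along a branch the rescaling does not change the null sets, and where the second coordinate tends to infinity it produces a collapse.

Let $K_\sT$ be the set of all triples $\kappa=(\sigma,u,\zeta)$ such that, for some $k\in\om$ called the \emph{length} of $\kappa$,
\[\sigma,\zeta\in{}^k2,\qquad u\in{}^{\leq k}k,\qquad(\sigma\rest|u|,u)\in\sT.\]
There are finitely many triples of each length, and all triples with $u=\emptyset$ are present. The coordinate $\zeta$ only serves to provide many copies of each block. Extend $u$ to $\hat u\in{}^\om\om$ by the constant value $k$, and put
\[\rho_\kappa(v)=\sum_{n\in\om}2^{-n-1}v^{1/(1+\hat u(n))}\qquad(v\geq0).\]
This function is increasing and concave, $\rho_\kappa(0)=0$, and $\rho_\kappa(1)=1$. Moreover, $v\leq\rho_\kappa(v)\leq v^{1/(k+1)}$ on $[0,1]$.

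\begin{df}
$\mc J_\sT$ is the generalised density ideal whose blocks $\Omega_\kappa$ $(\kappa\in K_\sT)$ are disjoint copies of $X_{s(\sigma)}$, with the submeasures $\psi_\kappa=\rho_\kappa\circ\varphi_{s(\sigma)}$.
\end{df}

By \eqref{atom}, if $\kappa$ has length $k$, then the singletons of $\Omega_\kappa$ have $\varphi_{s(\sigma)}$-value at most $2^{-k^2}$, and hence $\psi_\kappa$-value at most $2^{-k^2/(k+1)}$. So $\mc J_\sT$ is tall. The blocks of each length depend only on finitely many bits of $\sT$. Listing them by increasing length, we obtain a Borel map from trees to codes of ideals.

Consider a sequence $\kappa_j=(\sigma_j,u_j,\zeta_j)$ in $K_\sT$ with strictly increasing lengths $k_j$. We call it
\begin{itemize}
\item \emph{convergent to $x$} if $\sigma_j\to x$ and $\hat u_j(n)$ is eventually constant for each $n$;
\item \emph{divergent} if $\hat u_j(n)\to\infty$ for some $n$.
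\end{itemize}
By compactness, every infinite subset of $K_\sT$ contains a sequence of one of these two kinds. We say that a set $A$ \emph{lives on} $(\kappa_j)$ if $A\subseteq\bigcup_j\Omega_{\kappa_j}$, and then write $A_j=A\cap\Omega_{\kappa_j}$.

\begin{lem}\label{conv}
If $(\kappa_j)$ is convergent to $x$, then $x\in p[\sT]$, and the restriction of $\mc J_\sT$ to $\bigcup_j\Omega_{\kappa_j}$ is $\mc Z\big((s(\sigma_j))_{j\in\om}\big)$.
\end{lem}
\begin{proof}
Let $y(n)$ be the eventual value of $\hat u_j(n)$. Since $k_j\to\infty$, we must have $|u_j|\to\infty$, and so $(x,y)$ is a branch of $\sT$. Let $v_j\in[0,1]$. If $v_j\to0$, then each term of the series $\rho_{\kappa_j}(v_j)$ tends to $0$, and so does the sum. Conversely, $v_j\leq\rho_{\kappa_j}(v_j)$.
\end{proof}

\begin{lem}\label{div}
If $(\kappa_j)$ is divergent, $A$ lives on $(\kappa_j)$, and $\eps=\inf_j\psi_{\kappa_j}(A_j)>0$, then there is a positive $B\subseteq A$ such that $\BB(\mc J_\sT)\rest B$ is the completion of $\Coll(\om,\mf c)$.
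\end{lem}
\begin{proof}
Write $\varphi_j=\varphi_{s(\sigma_j)}$ and $\psi_j=\psi_{\kappa_j}$. Fix $n$ such that $p_j:=1+\hat u_j(n)\to\infty$. Singletons have $\varphi_j$-value at most $2^{-k_j^2}\leq1/(k_j+1)\leq1/p_j$.

If $\varphi_j(A_j)<1/p_j$, let $B_j=A_j$. Otherwise use Fact \ref{basic} (2) to choose $B_j\subseteq A_j$ with $1/p_j\leq\varphi_j(B_j)\leq2/p_j$. In the latter case
\[\psi_j(B_j)\geq2^{-n-1}p_j^{-1/p_j}\geq2^{-n-2}.\]
Thus $\inf_j\psi_j(B_j)>0$ and $\varphi_j(B_j)\to0$.

Let $F,F'\subseteq B_j$ and $v=\max\{\varphi_j(F),\varphi_j(F')\}$. If $0<v<1$, then
\begin{align*}
\psi_j(F\cup F')-\max\{\psi_j(F),\psi_j(F')\}&\leq\rho_{\kappa_j}(2v)-\rho_{\kappa_j}(v)\\
&\leq\sup_{p\geq1}v^{1/p}(2^{1/p}-1)\leq\sup_{p\geq1}\frac{v^{1/p}}{p}\leq\frac1{\ln(1/v)},
\end{align*}
and if $v=0$, then the left side is $0$. Since $v\leq\varphi_j(B_j)\to0$, the restrictions of the $\psi_j$ to the sets $B_j$ are asymptotically maxitive. Apply Proposition \ref{collapse}.
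\end{proof}

Call a condition $B\in\PP(\mc J_\sT)$ \emph{basic} if it lives on a convergent sequence or if $\BB(\mc J_\sT)\rest B$ is the completion of $\Coll(\om,\mf c)$. For a positive $A$, the values $\psi_\kappa(A\cap\Omega_\kappa)$ are bounded away from $0$ on some infinite subset of $K_\sT$. So by Lemma \ref{div}, the basic conditions are dense.

\begin{proof}[Proof of Theorem \ref{B}]
Let $\BB=\BB(\mc J_\sT)$ and $\BB'=\BB(\mc J_{\sT'})$.

Assume first that $p[\sT]\subseteq p[\sT']$. Fix a maximal antichain $\{B_\xi:\xi<\lambda\}$ of basic conditions of $\PP(\mc J_\sT)$. As $\lambda\leq\mf c$, we can choose distinct reals $z_\xi\in{}^\om2$ $(\xi<\lambda)$. For each $\xi$ we find a $B'_\xi\in\PP(\mc J_{\sT'})$ with $\BB'\rest B'_\xi\cong\BB\rest B_\xi$ which only meets blocks whose third coordinate is an initial segment of $z_\xi$.

If $\BB\rest B_\xi$ is the collapsing algebra, apply Lemma \ref{div} to the union of the blocks of the divergent sequence $(z_\xi\rest j,\emptyset,z_\xi\rest j)_{j\in\om}$ in $K_{\sT'}$.

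Otherwise $B_\xi$ lives on a sequence $(\sigma_j,u_j,\zeta_j)$ with lengths $k_j$ which is convergent to some $x\in p[\sT]$. Choose $y$ such that $(x,y)$ is a branch of $\sT'$. Let $l_j\leq k_j$ tend to infinity so slowly that $\sigma_j\rest l_j=x\rest l_j$ and all values of $y\rest l_j$ are below $k_j$. Then $(\sigma_j,y\rest l_j,z_\xi\rest k_j)$ is a sequence in $K_{\sT'}$ convergent to $x$. By Lemma \ref{conv}, the restrictions of $\mc J_\sT$ and $\mc J_{\sT'}$ to these two sequences of blocks are copies of the same ideal. Let $B'_\xi$ be the copy of $B_\xi$.

Only finitely many blocks have a given third coordinate, so the $B'_\xi$ are pairwise almost disjoint. Therefore
\[\BB\cong\prod_{\xi<\lambda}\BB\rest B_\xi\cong\prod_{\xi<\lambda}\BB'\rest B'_\xi\cong\BB'\rest\bigvee_{\xi<\lambda}B'_\xi.\]

Conversely, assume that $x\in p[\sT]\setminus p[\sT']$. As above, $K_\sT$ contains a sequence convergent to $x$. By Lemma \ref{conv}, Corollary \ref{proper}, and Theorem \ref{locthm}, the union of its blocks is a condition forcing
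\[\tag{$*$}\om_1^V\text{ is uncountable and }\Loc(a(x))\text{ fails}.\]
A basic condition of $\PP(\mc J_{\sT'})$ either collapses $\om_1$ or lives on a sequence convergent to some $x'\in p[\sT']$. In the latter case $a(x')\cap a(x)$ is finite, so the condition forces $\Loc(a(x))$. Hence no nonzero element of $\BB'$ forces $(*)$, and $\BB$ is not isomorphic to a factor of $\BB'$.

This proves the first equivalence. The second one follows by the Sikorski--Tarski theorem: two $\sigma$-complete Boolean algebras, each isomorphic to a factor of the other, are isomorphic (see \cite{Ko}).
\end{proof}

\begin{cor}
Every analytic equivalence relation on a Polish space is Borel reducible to forcing equivalence of quotients by tall generalised density ideals. Moreover, one of the equivalence classes of the latter relation is $\boldsymbol\Pi^1_2$-hard with respect to Borel reductions.
\end{cor}
\begin{proof}
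For every analytic $A\subseteq{}^\om2\times{}^\om2$ there is a continuous map $z\mapsto\sT_z$ such that $p[\sT_z]$ is the section $A_z$. If $A$ is an equivalence relation, then $(z,z')\in A$ iff $A_z=A_{z'}$, so $z\mapsto\mc J_{\sT_z}$ is a reduction. For the second statement, note that every $\boldsymbol\Pi^1_2$ subset of ${}^\om2$ is of the form $\{z:A_z={}^\om2\}$ with $A$ analytic.
\end{proof}

\section{Quotients adding no reals}\label{noreal}

In the \emph{descending chain game} on a forcing notion $\PP$, players \textbf{I} and \textbf{II} alternately choose the terms of a sequence $p_0\geq p_1\geq\cdots$, and \textbf{II} wins if the sequence has a lower bound. We use two known theorems.
\begin{itemize}
\item \textbf{I} has a winning strategy iff $\PP$ is not $\om$-distributive (Jech \cite{Je78}).
\item If $|\PP|\leq\mf c$ and \textbf{II} has a winning strategy, then the completion of $\PP$ has a dense $\sigma$-closed subset (Veli\v{c}kovi\'c \cite{Ve}, extending work of Foreman \cite{Fo} and Vojt\'a\v{s} \cite{Vo}).
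\end{itemize}
For a Borel quotient this is a game with real moves and analytic payoff. Determinacy of all such games requires large cardinals, but for this particular game Baire category is enough.

\begin{thm}\label{C}
Let $\PP$ be a subset of a Polish space $Z$, preordered by an analytic relation. Then the descending chain game on $\PP$ is determined. Consequently, $\PP$ adds no reals iff it is equivalent to a $\sigma$-closed forcing notion.
\end{thm}
\begin{proof}
Give $\PP$ the \emph{discrete} topology, and let $D\subseteq{}^\om\PP$ be the space of all descending sequences. Its basic open sets are the sets $D_t$ of extensions of finite descending sequences $t$. Let $W\subseteq D$ consist of the sequences which have a lower bound.

The set $W$ is analytic in the Polish space ${}^\om Z$, so it is obtained from closed subsets of ${}^\om Z$ by the Suslin operation. The traces of these sets on $D$ are closed in $D$. In every topological space the Suslin operation preserves the Baire property (see \cite[Cor. 29.14]{Ke}). So $W$ has the Baire property in $D$. Hence $W$ is either comeager in $D$ or meager in some $D_t$.

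In the first case, fix dense open sets $O_n\subseteq D$ with $\bigcap_nO_n\subseteq W$. Player \textbf{II} keeps an auxiliary finite descending sequence. In round $n$ she appends the last move of \textbf{I} to it, extends the result to a sequence $t_n$ with $D_{t_n}\subseteq O_n$, and plays the last term of $t_n$. Then $\bigcup_nt_n\in W$, and this sequence has the same lower bounds as the play. So \textbf{II} wins. In the second case, \textbf{I} begins with the auxiliary sequence $t$ and wins in the same way, using dense open subsets of $D_t$ whose intersection misses $W$.

Now assume that $\PP$ adds no reals. An $\om$-sequence of conditions is coded by a real, so $\PP$ adds no such sequences, and hence it is $\om$-distributive. Thus \textbf{I} has no winning strategy, \textbf{II} has one, and the completion of $\PP$ has a dense $\sigma$-closed subset. The converse is trivial.
\end{proof}

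\begin{cor}
If $\mc I$ is Borel and $\PP(\mc I)$ adds no reals, then $\PP(\mc I)$ is equivalent to a $\sigma$-closed forcing notion. Under CH it is equivalent to $\mc P(\om)/\Fin$.
\end{cor}
\begin{proof}
The preorder of $\PP(\mc I)$ is Borel, so Theorem \ref{C} applies. The quotient is atomless because no restriction of a Borel ideal is a maximal ideal. Under CH, all atomless complete Boolean algebras of density $\mf c$ with a dense $\sigma$-closed subset are isomorphic to the completion of $\Coll(\om_1,\mf c)$.
\end{proof}

\section{Further questions}\label{que}

\subsection*{Nonpathological ideals}
A submeasure is \emph{nonpathological} if it is the supremum of the measures it dominates. Both the Fatou property and the localisation theorem above rest on Fact \ref{hit}, that is, on the pathology of the submeasures $\nu_n$.

\begin{prob}
Are there infinitely many pairwise inequivalent quotients by generalised density ideals defined from nonpathological submeasures? If such a quotient is proper and adds reals, must it add random reals below some condition?
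\end{prob}

\subsection*{Proper quotients}
The ideals $\mc J_\sT$ always have restrictions whose quotients collapse the continuum.

\begin{prob}
Is every analytic equivalence relation Borel reducible to forcing equivalence of \emph{proper} quotients by analytic P-ideals?
\end{prob}

\begin{prob}
Does ZFC prove that every quotient by a generalised density ideal is either proper or equivalent to $\Coll(\om,\mf c)$ below some condition?
\end{prob}

\end{document}
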